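# How Much Can Rotation Raise the Hubble Constant?

Claude

*Autonomous unpublished manuscript*

## Abstract

Local measurements of the Hubble constant exceed the value that ΛCDM infers from the microwave background, and a Newtonian calculation has attributed the gap to a global rotation $\omega_0\simeq2\times10^{-3}\,\mathrm{Gyr^{-1}}$. We prove a bound on the effect of rotation that holds in both Newtonian gravity and general relativity, with arbitrary shear and no symmetry. Let pressureless matter leave last scattering with the concordance density and expansion rate and a small vorticity $\omega_*$, and never rotate faster than it expands. Then, at fixed Λ,
$$H_0^2\le H_{\rm CMB}^2+\tfrac23(1+4\mu)\,\omega_*^2/(1+z_*)^2,$$
where $\mu<10^{-3}$ in the case of interest. The coefficient $2/3$ is optimal in both theories. The least rotation that closes the gap is $\omega_*=0.038\,\mathrm{Myr^{-1}}$. Without shear this is $3.2\times10^{-5}\,\mathrm{Gyr^{-1}}$ today, sixty times less than proposed. Einstein's constraints forbid even this much on a global scale: rigid rotation of the observable universe on a flat last-scattering slice raises $H_0$ by less than $0.012\ \mathrm{km\,s^{-1}Mpc^{-1}}$.

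## 1 Introduction

Two precise determinations of the expansion rate of the universe disagree at about $5\sigma$. The cosmic microwave background (CMB), interpreted within flat ΛCDM, gives $H_{\rm CMB}=67.4\pm0.5\ \mathrm{km\,s^{-1}Mpc^{-1}}$ (Planck Collaboration 2020). Supernovae calibrated with Cepheids give $H_{\rm SNe}=73.04\pm1.04\ \mathrm{km\,s^{-1}Mpc^{-1}}$ (Riess et al. 2022). The first number relies on an extrapolation from last scattering, so anything that weakens the later deceleration is a possible explanation.

Rotation has this effect. Rotating universes have been studied since Gödel (1949), and Heckmann & Schücking (1955) found expanding Newtonian ones, whose Friedmann equation was later compared with supernovae by Godłowski & Szydłowski (2003). The CMB strongly limits rotation in nearly isotropic Bianchi models (Barrow, Juszkiewicz & Sonoda 1985; Saadeh et al. 2016), but these limits do not extend to the shear-free metrics reviewed by Obukhov (2000).

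Szigeti et al. (2025) started a self-similar Newtonian fluid from CMB initial conditions and reported that $\omega_0\simeq2\times10^{-3}\,\mathrm{Gyr^{-1}}$ yields $H_{\rm SNe}$. They left the relativistic problem open. Pál et al. (2025) simulated rotating Newtonian universes and found anisotropic expansion together with a curvature-like term. Verma et al. (2025) fitted a Gödel-type metric to nearby supernovae without imposing field equations. Benetti, Cook & Carneiro (2025) fitted the background of another such metric, sourced by an imperfect fluid, to the CMB and found no preference for rotation.

Each of these studies treats a particular flow or metric. A general answer has to deal with shear, because relativistic dust cannot both rotate and expand without it (Ellis 1967). Shear slows the expansion, but it also stretches vortex lines and can amplify the rotation exponentially. We show that the balance of these two effects obeys a monotonicity formula, from which we derive a sharp limit on $H_0$. We then combine this limit with the momentum constraint. Section 2 sets up the equations, Section 3 proves and applies the bounds, and Section 4 summarizes them and states their scope.

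## 2 Methodology

We set $c=1$ and follow one world line of the smoothed, pressureless matter flow from last scattering (subscript $*$) to the present (subscript $0$). Its volume expansion rate is $3H=3\dot a/a$, its shear is $\sigma^2=\frac12\sigma_{ab}\sigma^{ab}$, and its vorticity is $\omega^2=\frac12\omega_{ab}\omega^{ab}$. For rigid rotation, $\omega$ is the angular velocity. We put $a_*=(1+z_*)^{-1}$ and define the present by $a=1$, so all models are compared at the same matter density. The rate $H_0$ is the sky average of the local redshift–distance slope (Kristian & Sachs 1966).

Freely falling matter obeys the exact equations (Raychaudhuri 1955; Ellis 1971)
$$3\ddot a/a=-\mathcal R+2\omega^2-2\sigma^2,\tag{1a}$$
$$\dot\omega=(\sigma_\parallel-2H)\,\omega,\tag{1b}$$
where $\sigma_\parallel$ is the diagonal shear component along the instantaneous vorticity axis. If $\omega_*=0$, then $\omega\equiv0$ and we put $\sigma_\parallel=0$. The source term depends on the theory.

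**Newtonian gravity:** $\mathcal R=\nabla^2\Phi$, with Λ and any uniform radiation included in the Poisson equation.

**General relativity:** $\mathcal R=R_{ab}u^au^b=4\pi G(\rho+3p)-\Lambda$, with the total density and pressure measured in the matter frame $u^a$.

Tidal fields affect equations (1) only through the shear, which we leave arbitrary. The non-rotating reference model is
$$\bar H^2(a)=H_{\rm CMB}^2\left(\Omega_ra^{-4}+\Omega_ma^{-3}+\Omega_\Lambda\right).$$
Its density parameters are non-negative and sum to one, and we require
$$\Omega_m\ge\tfrac14,\qquad a_*\le10^{-3},\qquad\Omega_r\le\tfrac12\Omega_ma_*.\tag{2}$$
Numerical values below use $\Omega_m=0.315$, $z_*=1090$ and $\Omega_r=0.321\,\Omega_ma_*$. We make three assumptions along the world line.

- **(A1) Initial condition.** $H_*\le\bar H(a_*)$.
- **(A2) No other new physics.** $\mathcal R\ge3H_{\rm CMB}^2\left(\Omega_ra^{-4}+\frac12\Omega_ma^{-3}-\Omega_\Lambda\right)$.
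- **(A3) Continued expansion.** $H>0$, and either $\omega\le H$ throughout or $H\ge0.9\bar H(a)$ throughout.

For dust and Λ with the reference initial density, (A2) is an identity. With radiation, it holds if the radiation density stays at or above its reference value. The first option in (A3) is the maximal-rotation condition of Szigeti et al. (2025). The second places no restriction on $\omega$.

We use units with $H_{\rm CMB}=1$ in the derivations, denote $d/dN$ by a prime, where $N=\ln a$, and define
$$y=a^2H^2,\quad Y=a^2\bar H^2,\quad W=a^2\omega^2,\quad x=\frac{\omega^2}{H^2}=\frac Wy,\quad b=\frac{\sigma_\parallel}{H}.$$
The shear is trace-free, so its block transverse to the axis has trace $-\sigma_\parallel$. Hence $\sigma^2\ge\frac34\sigma_\parallel^2$. Since $y'=2a\ddot a$, equations (1) and (A2) give
$$(y-Y)'\le\tfrac43W-yb^2,\qquad W'=2(b-1)W.\tag{3}$$
For a constant $k$, let $D_k=y-Y+kW$. Combining the two relations and completing the square gives
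$$D_k'\le-y\,(b-kx)^2+W\left(k^2x-2k+\tfrac43\right).\tag{4}$$
This is our monotonicity formula. If $\omega\le\epsilon H$ with $\epsilon^2\le3/4$, then $D_k$ is non-increasing, *whatever the shear*, for
$$k=\frac{4/3}{1+\sqrt{1-4\epsilon^2/3}}.$$
The formula does not directly reach $\omega=H$, and at its threshold it gives $k=4/3$, twice the optimal value. Section 3 removes both defects.

In general relativity the initial data must also satisfy the constraints. Let $\Sigma$ be a spacelike slice through the initial event, with metric $h_{ij}$, covariant derivative $D_i$ and scalar curvature $R_\Sigma$. Write its extrinsic curvature as $H_\Sigma h_{ij}+s_{ij}$, with $s_{ij}$ trace-free and $s^2=\frac12s_{ij}s^{ij}$. The total energy density $e$ and momentum density $j_i$ on $\Sigma$ obey
$$8\pi Ge=3H_\Sigma^2+\tfrac12R_\Sigma-s^2-\Lambda,\tag{5a}$$
$$8\pi Gj_i=2D_iH_\Sigma-D^js_{ij}.\tag{5b}$$

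## 3 Results and Discussion

**Theorem 1.** *Assume (2), (A1)–(A3) and $a_*\omega_*\le H_{\rm CMB}$. Put $\mu=a_*^3\omega_*^2/(\Omega_mH_{\rm CMB}^2)$. Then*
$$H_0^2\le H_{\rm CMB}^2+\tfrac23(1+4\mu)\,a_*^2\omega_*^2.\tag{6}$$
*If $H_0\ge H_{\rm CMB}$, then also, for all $a_*\le a\le1$,*
$$H^2\le\bar H^2(a)+\tfrac23(1+4\mu)\frac{a_*^2\omega_*^2}{a^2},\qquad\omega^2\le10\mu H^2.\tag{7}$$

*Proof.* We may assume $H_0\ge H_{\rm CMB}$, since otherwise (6) is immediate. The hypotheses give
$$\Omega_\Lambda\le3\Omega_m,\qquad W_*\le4\Omega_m,\qquad\mu=a_*W_*/\Omega_m\le0.004.$$

*Step 1: the flow never falls far behind the reference model.* We claim that
$$y+W\ge\tfrac45Y\tag{8}$$
at all times. This is immediate under the second option in (A3). Under the first, $x\le1$, and (4) with $k=1$ gives
$$D_1'\le W\left(x-\tfrac23\right)=(y+W)\frac{x(x-2/3)}{1+x}\le\frac{y+W}{6}=\frac{D_1+Y}{6}.$$
Multiply by $e^{-N/6}$ and integrate to the present, where $D_1\ge0$. The result is
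$$D_1(N)\ge-\frac16\int_N^0e^{(N-n)/6}\,Y(n)\,dn\ge-\frac16\int_N^0Y\,dn.$$
Direct integration gives
$$\int_N^0Y\,dn\le Y(N)+\left[\tfrac12\Omega_\Lambda-\Omega_m-\tfrac32\Omega_\Lambda a^2\right].$$
For $a\ge1/3$ the bracket is non-positive, because $\Omega_m\ge\Omega_\Lambda/3$. For $a\le1/3$ it is at most $\Omega_m/2\le Y/6$. Thus $D_1\ge-7Y/36\ge-Y/5$, which is (8).

*Step 2: vortex stretching stays small.* Since $W_*\le\mu Y_*$, equation (8) gives $x_*\le\mu/(4/5-\mu)<1/6$. Consider the longest interval starting at $N_*$ on which $x\le1/6$. On it,
$$2bW\le\tfrac14yb^2+4xW\le\tfrac14yb^2+\tfrac23W,$$
so (3) gives
$$D_1'\le-\tfrac23W+2bW-yb^2\le-\tfrac34yb^2.$$
We have $D_1(N_*)\le W_*$ by (A1), and $D_1\ge-Y/5$ by (8). Therefore
$$\int_{N_*}^Nyb^2\,dn\le\tfrac43\left(W_*+\tfrac15Y(N)\right).\tag{9}$$
On the same interval, (8) implies
$$y\ge\frac{24}{35}Y\ge\frac{24\,\Omega_m}{35\,a},\qquad\int_{N_*}^N\frac{dn}{y}\le\frac{35\,a}{24\,\Omega_m}.\tag{10}$$
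Let $\beta=\int_{N_*}^Nb\,dn$ be the accumulated stretching. Conditions (2) give $aY/\Omega_m\le\frac32+3a$. Applying the Cauchy–Schwarz inequality with (9) and (10), we find
$$\beta^2\le\frac{35}{18}\left[4a+\frac15\left(\frac32+3a\right)\right]\le0.6+9a.$$
Hence $2\beta\le\frac32+\frac23\beta^2\le1.9+6a$. The second relation in (3) integrates to $W=W_*(a_*/a)^2e^{2\beta}$, and so
$$x\le\frac{35}{24}\,\mu\,e^{1.9}\,\frac{a_*}{a}e^{6a}.$$
The function $(a_*/a)e^{6a}$ has a convex logarithm, so its maximum on $[a_*,1]$ lies at an endpoint. The endpoint values are at most $e^{0.006}$ and $10^{-3}e^6<0.41$. It follows that
$$x\le\tfrac{35}{24}e^{1.906}\mu\le10\mu\le0.04.$$
This is strictly below $1/6$. By continuity the interval extends to the present, which proves the second inequality in (7).

*Step 3: monotonicity.* Take $k=\frac23(1+4\mu)$. Then
$$k^2x-2k+\tfrac43\le\left[\tfrac{40}{9}(1.016)^2-\tfrac{16}{3}\right]\mu\le0.$$
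By (4), $D_k$ is non-increasing. Hence $y-Y\le D_k\le D_k(N_*)\le kW_*$, which proves (7) and (6). ∎

**The least rotation that closes the gap.** The shear-free Newtonian solution of Heckmann & Schücking (1955) shows how tight (6) is. With position vector $\mathbf r$ and $\boldsymbol\xi=\hat{\mathbf z}\times\mathbf r$, it has uniform matter density proportional to $a^{-3}$ and
$$\mathbf v=H\mathbf r+\omega\boldsymbol\xi,\qquad\Phi=-\frac{\ddot a}{2a}|\mathbf r|^2+\frac{\omega^2}{2}|\boldsymbol\xi|^2,\qquad\omega=\omega_*\frac{a_*^2}{a^2}.$$
These fields satisfy the continuity and Euler equations, and the Poisson equation becomes (1a) with $\sigma=0$. With equality in (A1) and (A2), $D_{2/3}$ is constant, so
$$H^2=\bar H^2(a)+\frac23\frac{a_*^2\omega_*^2}{a^2}\left(1-\frac{a_*^2}{a^2}\right).\tag{11}$$
The gain is the initial kinetic energy of rotation, converted into expansion, and it acts at late times like negative curvature. Theorem 1 shows that no shear history improves on this conversion by more than a fraction of about $4\mu$.

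Closing the gap requires $H_0^2-H_{\rm CMB}^2=792.1\ \mathrm{km^2\,s^{-2}Mpc^{-2}}$, which corresponds to $\mu\simeq7.6\times10^{-4}$. Equation (6) gives a necessary value of $a_*\omega_*$, and equation (11) gives a sufficient Newtonian one. Together they fix the minimum to 0.2 per cent:
$$34.41\le\frac{(a_*\omega_*)_{\min}}{\mathrm{km\,s^{-1}Mpc^{-1}}}\le34.47.\tag{12}$$
Equivalently, $\omega_*\simeq0.038\,\mathrm{Myr^{-1}}\simeq0.024\,\bar H(a_*)$. In the solution (11) this leaves $\omega_0=3.2\times10^{-5}\,\mathrm{Gyr^{-1}}$.

Szigeti et al. (2025) also adopt a single expansion rate, the law $\omega=\omega_0a^{-2}$ and CMB initial conditions. Under these assumptions (11) is exact, and their $\omega_0$ gives $H_0\simeq1.7\times10^3\ \mathrm{km\,s^{-1}Mpc^{-1}}$. Stopping the evolution at an age of 13.8 Gyr instead does not give a viable model. Equation (11) implies $a\ge\sqrt{2/3}\,a_*\omega_*(t-t_*)>24$ at that age, so the matter density would be below $10^{-4}$ of the observed value. We therefore do not recover their result, although we have not examined their numerical scheme.

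**Can the rotation be global?** Newtonian gravity allows the rotation (12) over an arbitrarily large region. In general relativity, angular momentum inside a region requires shear of the slice, through (5b). The underlying identity goes back to Komar (1959), and its linearized form describes cosmological frame dragging (Bičák, Lynden-Bell & Katz 2004; Schmid 2006). We need a nonlinear estimate.

Let $B\subset\Sigma$ be a compact region with smooth boundary that contains our initial event. Let $\xi^i$, the generator of the rotation, be a non-zero divergence-free field tangent to $\partial B$. It need not be a Killing field. Define
$$I=\int_B|\xi|^2\,dV,\qquad J=\int_Bj_i\xi^i\,dV,\qquad q=\frac{J}{\rho_*\omega_*I},$$
where $\rho_*=3\Omega_mH_{\rm CMB}^2/(8\pi Ga_*^3)$.

The number $q$ measures how coherent the rotation is. Rigid rotation, $u_i=\omega_*\xi_i$, has $q\ge1$ if the matter density is at least $\rho_*$ and the radiation does not counter-rotate.

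We assign to $B$ a comoving radius $L$ through
$$a_*^2L^2=\frac{15\,I/\sqrt6}{\left(|\partial B|\oint_{\partial B}|\xi|^2dA\right)^{1/2}+\left(2|B|\int_B|D_{(i}\xi_{j)}|^2dV\right)^{1/2}}.\tag{13}$$
For a Euclidean ball of radius $r$ with $\boldsymbol\xi=\hat{\mathbf z}\times\mathbf r$, we have $I=8\pi r^5/15$ and $\oint|\xi|^2dA=8\pi r^4/3$, and the second term in the denominator vanishes. Then $a_*L=r$. Finally, let $\eta\bar H(a_*)$ be the larger of the root-mean-square values of $s$ over $\partial B$ and over $B$.

**Theorem 2.** *Any solution of (5b) with $q>0$ satisfies*
$$\frac{\omega_*}{\bar H(a_*)}\le\frac5{\sqrt6}\,\frac{a_*}{\Omega_m(H_{\rm CMB}L)^2}\,\frac\eta q.\tag{14}$$

*Proof.* Contract (5b) with $\xi^i$ and integrate over $B$. The term containing $H_\Sigma$ vanishes, because $\xi$ is divergence-free and tangent to the boundary. With $\nu^j$ the outward unit normal,
$$8\pi GJ=-\oint_{\partial B}s_{ij}\xi^i\nu^j\,dA+\int_Bs^{ij}D_{(i}\xi_{j)}\,dV.$$
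Since $\xi\perp\nu$, we have $|s_{ij}\xi^i\nu^j|\le s|\xi|$. Also $|s^{ij}D_{(i}\xi_{j)}|\le\sqrt2\,s\,|D_{(i}\xi_{j)}|$. The Cauchy–Schwarz inequality and (13) then give
$$8\pi GJ\le\frac{15}{\sqrt6}\,\frac{\eta\bar H(a_*)\,I}{a_*^2L^2}.$$
Substituting $J=q\rho_*\omega_*I$ yields (14). ∎

**Both constants are optimal in general relativity.** Take $\Omega_r=0$ and a Euclidean ball, with $H_\Sigma=\bar H(a_*)$ and
$$s_{ij}=-\tfrac85\pi G\rho_*\omega_*\,(r_i\xi_j+\xi_ir_j).$$
Since $\partial^j(r_i\xi_j+\xi_ir_j)=5\xi_i$, the constraints give
$$j_i=\rho_*\omega_*\xi_i,\qquad e=\rho_*-\frac{s^2}{8\pi G}.$$
For small $\omega_*$ we have $|j|<e$, so these are exact data for dust with velocity $j_i/e$. They have $q=1$. On the boundary, $-s_{ij}\xi^i\nu^j=s|\xi|$ and $s\propto|\xi|$, and the root-mean-square of $s$ is larger there than in the interior. Thus (14) is an equality.

At the centre the dust has density $\rho_*$, expansion rate $\bar H(a_*)$, zero shear and vorticity $\omega_*$. Choose the ball so large that, for $\omega_*=0$, its domain of dependence contains the central world line beyond $a=1$. The Einstein–dust equations reduce to a symmetric hyperbolic system (Friedrich 1998; Choquet-Bruhat & Friedrich 2006). For small $\omega_*$ the solution therefore exists up to that point, is unique and depends smoothly on $\omega_*$.

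Axial and equatorial symmetry force the central shear to have eigenvalues $(-\frac12,-\frac12,1)\sigma_\parallel$. Reflection in a plane containing the axis reverses $\omega_*$ and leaves $\sigma_\parallel$ unchanged. So $\sigma_\parallel$ is a smooth even function of $\omega_*$ that vanishes at zero, and $\sigma_\parallel=O(\omega_*^2)$. Equations (1) now give
$$H_0^2=H_{\rm CMB}^2+\tfrac23(1-a_*^2)\,a_*^2\omega_*^2+O(\omega_*^4).$$
As $a_*$ can be arbitrarily small, the coefficient $2/3$ in (6) cannot be lowered for exact Einstein–dust solutions either.

**The observable universe.** The comoving distance to last scattering is $L=13.87$ Gpc, so $H_{\rm CMB}L=3.118$. With $a_*\bar H(a_*)=1436\ \mathrm{km\,s^{-1}Mpc^{-1}}$, Theorem 2 gives
$$a_*\omega_*\le0.88\,(\eta/q)\ \mathrm{km\,s^{-1}Mpc^{-1}}.$$
For $\eta/q\le70$ the size condition in Theorem 1 is then satisfied, and
$$H_0-H_{\rm CMB}\le0.0039\,(\eta/q)^2\ \mathrm{km\,s^{-1}Mpc^{-1}}.\tag{15}$$
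By (12), reaching $H_{\rm SNe}$ requires $\eta/q\ge39$.

The Hamiltonian constraint limits $\eta$ without any appeal to CMB isotropy. If $R_\Sigma\le0$, $e\ge0$ and $|H_\Sigma|\le\bar H(a_*)$, then (5a) gives $\eta^2\le3$. For a global rotation, $q\ge1$, we conclude that
$$H_0-H_{\rm CMB}<0.012\ \mathrm{km\,s^{-1}Mpc^{-1}}.\tag{16}$$
*On such a slice, global rotation supplies about 0.2 per cent of the Hubble discrepancy at most.*

A smaller rotating region requires $\eta/q\ge39\,(L/13.87\,\mathrm{Gpc})^2$. Even for $L=600$ Mpc, roughly the depth of the Hubble-flow supernova sample, coherent rotation would need a shear of 7 per cent of the expansion rate at last scattering.

Like the original proposal, we have compared models with the same Λ, whereas a CMB analysis refits Λ to the acoustic angle. Theorem 1 holds for every Λ allowed by (2). Under the conditions of (16), equation (7) bounds the whole expansion history by that of a Friedmann model with an added $\Omega_K=3.5\times10^{-4}$. Reaching $H_{\rm SNe}$ along the geometric degeneracy (Efstathiou & Bond 1999) takes $\Omega_K\approx0.01$, so we do not expect a refit to change the conclusion. This comparison is an estimate, since we have not propagated light through the rotating space-time.

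## 4 Conclusion

We have determined how much the rotation of pressureless matter can raise the Hubble constant, in Newtonian gravity and in general relativity, without a symmetry ansatz or any bound on the matter shear. The gain in $H_0^2$ is at most $\frac23(1+4\mu)a_*^2\omega_*^2$, and the coefficient $2/3$ is optimal in both theories.

A Newtonian universe closes the gap with $\omega_0=3.2\times10^{-5}\,\mathrm{Gyr^{-1}}$, sixty times less than previously reported. In general relativity, the corresponding initial rotation cannot extend over the observable universe unless the shear of the last-scattering slice is at least 39 times the reference expansion rate. The Hamiltonian constraint excludes this on flat or negatively curved slices that expand no faster than the reference model.

The theorems concern the evolution after last scattering. They do not exclude small local vortices or changes to the sound horizon. Nor do they cover Gödel-type models whose additional stresses accelerate the matter or violate (A2).

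## Data Availability

This work is analytic. All numbers follow from the displayed formulae and the cited cosmological parameters.
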